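\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
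\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\InnAut}{InnAut}
\DeclareMathOperator{\OutAut}{OutAut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{Picard Groups of Semisimple Lie--Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Picard group of the dual of every real semisimple Lie algebra. The computation has three parts. The first proves, for all reductive Lie algebras, the conjecture of Bursztyn and Fernandes that every Morita self-equivalence of $\g^*$ comes from a Poisson diffeomorphism. The second determines the first smooth Poisson cohomology of $\g^*$ for semisimple $\g$. The third identifies $\Pic(\g^*)$ with the semidirect product of $\OutAut(\g)$ and an explicit group of equivariant diffeomorphisms. That group is trivial when $\g$ is compact and infinite dimensional otherwise.
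\end{abstract}

\section*{Introduction}
\subsection*{Background}

An integrable Poisson manifold $M$ presents a stack. Two Poisson manifolds present the same stack exactly when they are Morita equivalent in the sense of Xu~\cite{Xu}; Villatoro's thesis~\cite{Vil} makes this precise. The symmetries of the stack form the \emph{Picard group} $\Pic(M)$ of Bursztyn and Weinstein~\cite{BW}.

Few Picard groups are known. Symplectic manifolds and zero Poisson structures were treated in~\cite{BW}, compact b-symplectic surfaces by Radko and Shlyakhtenko~\cite{RS}, and stable b-symplectic manifolds of any dimension in~\cite{Vil}. In each of these cases the symplectic leaves are arranged in a simple way.

The basic singular Poisson manifolds are the duals of Lie algebras, whose stack is the coadjoint quotient $[\g^*/G]$. Confirming a conjecture from~\cite{BW}, Bursztyn and Fernandes~\cite{BF} proved that for \emph{compact} semisimple $\g$
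\[ \Pic(\g^*)\cong\OutAut(\g^*)\cong\OutAut(\g). \]
The middle group consists of the Poisson diffeomorphisms modulo the inner ones. They conjectured that the first isomorphism holds for every Lie algebra.

Two difficulties appear when $\g$ is not compact. The leaves are not compact, so the vector fields one would like to integrate need not be complete. Also, the Lie algebra of the Picard group is the Poisson cohomology $H^1_\pi(\g^*)$~\cite{BF}. This vanishes in the compact case~\cite{GW}, but in general it contains classes that are invisible to power series. M\u{a}rcu\c{t} and Zeiser computed the Poisson cohomology of $\mathfrak{sl}_2(\R)^*$ and $\mathfrak{sl}_2(\C)^*$ in all degrees~\cite{MZ1,MZ2}. We know of no computation of $H^1_\pi(\g^*)$ for other non-compact simple Lie algebras, and of no computation of $\Pic(\g^*)$ for any of them.

Our goal is to determine both objects for all real semisimple Lie algebras.

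\subsection*{Contents}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:strategy} outlines the argument. Section~\ref{sec:bisections} deals with completeness and proves Theorem~\ref{thm:A}:

\begin{theorem*}
Let $\g$ be a real reductive Lie algebra. Every Morita self-equivalence of $\g^*$ has a Lagrangian bisection. Hence $\Pic(\g^*)\cong\OutAut(\g^*)$.
\end{theorem*}

We do not settle the conjecture for non-reductive Lie algebras.

Now let $\g$ be semisimple, and identify it with $\g^*$ by the Killing form. Let $G$ be the simply connected group, $Z$ its centre, and $V=\Hom(Z,\R)$. The dimension of $V$ is the number of simple factors of Hermitian type. Call a pair of smooth maps $v\colon\g\to\g$, $\varphi\colon\g\to V$ \emph{admissible} if $v$ is equivariant, $\varphi$ is invariant, and
\[ \la v(x),\xi\ra=\varphi(x)(\exp\xi) \]
whenever $x$ is regular semisimple, $[x,\xi]=0$ and $\exp\xi\in Z$. Sections~\ref{sec:cone} and~\ref{sec:H1} prove Theorem~\ref{thm:B}:

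\begin{theorem*}
The space $H^1_\pi(\g^*)$ is isomorphic to the space of admissible pairs.
\end{theorem*}

Let $\D(\g)$ be the group of diffeomorphisms of $\g\times V$ of the form $(x,\eta)\mapsto(x+v(x),\eta+\varphi(x))$ with $(v,\varphi)$ admissible. The main result is Theorem~\ref{thm:C}, proved in Section~\ref{sec:pic}:

\begin{theorem*}
For every real semisimple Lie algebra $\g$,
\[ \Pic(\g^*)\cong\D(\g)\rtimes\OutAut(\g). \]
\end{theorem*}

If $\g$ has no Hermitian factor, then $\D(\g)$ is the group of equivariant diffeomorphisms $F$ of $\g$ for which $\ad(F(x)-x)$ always has real spectrum. For compact $\g$ this forces $F=\id$, and we recover the theorem of Bursztyn and Fernandes. Section~\ref{sec:examples} works out these and other cases.

Several ideas are borrowed. Separating a cocycle into a formal part and a flat part, and then moving points along their orbits towards the origin, is the plan followed in~\cite{MZ1,MZ2}. We replace the explicit flows used there by a discrete averaging operator and an induction over centralizers. The convexity in Lemma~\ref{lem:convex} is that of Kempf and Ness~\cite{KN}; see~\cite{RiS} for real groups. The formula in Lemma~\ref{lem:tame} is modelled on McShane's extension of Lipschitz functions~\cite{McS}. The injectivity in Theorem~\ref{thm:B} is an analogue of Liv\v{s}ic's theorem~\cite{Liv}. The use of Euler-like vector fields follows~\cite{BLM}.

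\section{Picard groups and cocycles}\label{sec:prelim}

Throughout, $\g$ is a real reductive Lie algebra and $G$ is its simply connected group. We write $gx$ for $\Ad_gx$, and $E$ for the Euler vector field of a vector space.

\subsection{Reductive Lie algebras}

Fix a Cartan involution $\theta$, equal to the identity on the centre of $\g$, with decomposition $\g=\fk\oplus\fp$. Let $K\subset G$ be the connected subgroup with Lie algebra $\fk$; it need not be compact. Fix a symmetric form $\la\cdot,\cdot\ra$, invariant under $G$ and $\theta$, such that $|x|^2=-\la x,\theta x\ra$ is positive definite. We use this form to identify $\g^*$ with $\g$. The symplectic leaves are then the adjoint orbits, and the Casimirs are the invariant functions. For the structure theory used below see~\cite{Knapp,Var}.

Let $p_1,\dots,p_r$ be homogeneous generators of the invariant polynomials, of degrees $d_i$, and put $d=\prod d_i$. Define
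\[ \varrho=\mathrm{const}\cdot\Big(\sum p_i^{2d/d_i}\Big)^{1/2d}, \]
with the constant chosen so that $\varrho(x)\le|x|$. This function is invariant and homogeneous of degree one. It vanishes exactly on the nilpotent cone $\N$ and is smooth elsewhere. On each Cartan subalgebra it is comparable to the norm.

The semisimple part of $x$ lies in the closure of $Gx$, and there are finitely many conjugacy classes of Cartan subalgebras. So there is a constant $\kappa$ such that
\begin{equation}\label{eq:kappa}
\varrho(x)<r\quad\Longrightarrow\quad |gx|<\kappa r\ \text{ for some }g\in G .
\end{equation}

Give a path $g_t$ in $G$ the length $\int|\dot g_tg_t^{-1}|\,dt$, and let $|g|$ be the distance from $1$ to $g$. Then $\|\Ad g\|\le e^{C|g|}$ for some $C$.

\begin{lemma}\label{lem:convex}
There is a constant $C_0$ with the following property. If $|x|\le R$ and $|gx|\le R$, then there is a path $g_t$ from $1$ to $g$, of length at most $C_0|g|$, such that $|g_tx|\le R$ for all $t$.
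\end{lemma}
\begin{proof}
Write $g=k\exp\zeta$ with $k\in K$ and $\zeta\in\fp$. The operator $\ad\zeta$ is symmetric, so $t\mapsto|\exp(t\zeta)x|^2$ is convex. The group $K$ preserves the norm. We therefore follow $\exp(t\zeta)$, and then $k_t\exp\zeta$ for a path $k_t$ in $K$ from $1$ to $k$.

It remains to bound the length. The spectrum of $\ad\zeta$ is symmetric about $0$, so $\|\Ad g\|=e^{\|\ad\zeta\|}$. Hence $|\zeta|$ and $|k|$ are bounded by a multiple of $|g|$. Take a path $h_t$ in $G$ from $1$ to $k$ of length $|k|$, and write its Iwasawa decomposition as $h_t=k_tb_t$ with $b_t\in AN$. Then
\[ \Ad_{k_t}^{-1}(\dot h_th_t^{-1})=k_t^{-1}\dot k_t+\dot b_tb_t^{-1}. \]
Projecting to $\fk$ shows that the length of $k_t$ is bounded by a multiple of $|k|$.
\end{proof}

\subsection{Morita self-equivalences}

A Morita self-equivalence of $\g^*$ is a symplectic manifold $(P,\omega)$ with two complete surjective submersions $\bt,\bs\colon P\to\g^*$. The map $\bt$ is Poisson, $\bs$ is anti-Poisson, and their fibres are 1-connected and symplectically orthogonal. Equivalently, $P$ is a principal symplectic bibundle for the groupoid $T^*G=G\ltimes\g^*$. Thus $\bs$ generates a $G$-action for which $\bt$ is a principal bundle, and $\bt$ generates a $G$-action for which $\bs$ is a principal bundle. In particular $\bt$ maps each fibre of $\bs$ onto an orbit. The isomorphism classes of such $P$ form the group $\Pic(\g^*)$.

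A \emph{Lagrangian bisection} is a section $\sigma$ of $\bs$ such that $\sigma^*\omega=0$ and $\bt\circ\sigma$ is a diffeomorphism. Let $\Aut(\g^*)$ be the group of Poisson diffeomorphisms. We use the following standard facts~\cite{BW,BF,CDW}.
\begin{itemize}
\item There is a homomorphism $\Aut(\g^*)\to\Pic(\g^*)$. Its image consists of the bibundles that have a Lagrangian bisection.
\item Its kernel $\InnAut(\g^*)$ consists of the maps $x\mapsto b(x)x$, where $x\mapsto(b(x),x)$ is a Lagrangian bisection of $T^*G$. We put $\OutAut(\g^*)=\Aut(\g^*)/\InnAut(\g^*)$.
\item Hamiltonian isotopies consist of inner automorphisms. A smooth path of Lagrangian bisections of $T^*G$ is generated by closed 1-forms, so the induced isotopy of $\g^*$ is generated by Hamiltonian vector fields.
\end{itemize}

\subsection{Cocycles}

A vector field $X\colon\g\to\g$ is Poisson if and only if $\xi\mapsto\la X,\xi\ra$ is a Lie algebra cocycle with values in $C^\infty(\g)$. Since $G$ is simply connected, Poisson vector fields correspond bijectively to smooth functions $c=c_X$ on $G\times\g$ with
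\[ c(gh,x)=c(g,hx)+c(h,x). \]
The correspondence is given by
\begin{equation}\label{eq:path}
c(g,x)=\int_0^1\la X(g_tx),\dot g_tg_t^{-1}\ra\,dt
\end{equation}
for any path $g_t$ from $1$ to $g$. The same holds on invariant open subsets of $\g$.

The coboundary $H(gx)-H(x)$ corresponds to the vector field $X_H$ with
\[ \la X_H(x),\xi\ra=\tfrac{d}{dt}\big|_{t=0}H(\exp(t\xi)x). \]
Up to a sign convention, this is the Hamiltonian vector field of $H$. If $\chi$ is a Casimir, then $\chi X$ is Poisson and $X_{\chi H}=\chi X_H$.

\section{Strategy of the proof}\label{sec:strategy}

The Euler vector field satisfies $\mathcal L_E\pi=-\pi$. A self-equivalence carries $E$ to a vector field $E+X$, where $X$ is Poisson and is determined up to Hamiltonian vector fields. The whole computation is organized around $X$.

\begin{enumerate}
\item[Step 1.] Choose the representative $X$ so that $E+X$ is complete and all its trajectories start at the origin. The flow then spreads a local Lagrangian bisection to a global one.
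\item[Step 2.] Show that a Poisson vector field is determined, modulo Hamiltonian vector fields, by the values of its cocycle on the stabilizers, and find which values occur. Away from $\N$ this follows by induction from the same statement for centralizers. Near $\N$ we contract points towards the origin, where the problem is formal.
\item[Step 3.] Integrate Step 2 along the path $t^{-1}\Phi(tx)$, which joins a Poisson diffeomorphism $\Phi$ to its linear part.
\end{enumerate}

\section{Lagrangian bisections}\label{sec:bisections}

\subsection{Bounded representatives}

Put $U_R=G\cdot\{|x|<R\}$. This set is usually unbounded, but on it a Poisson vector field is controlled by its values on the ball.

\begin{lemma}\label{lem:tame}
Let $X$ be a Poisson vector field, let $M=\max_{|x|\le R}|X(x)|$, and let $\Lambda>C_0M$. There is $H\in C^\infty(U_R)$, vanishing on $\{|x|\le R/2\}$, such that $|X-X_H|\le\Lambda$ on $U_R$.
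\end{lemma}
\begin{proof}
By Lemma~\ref{lem:convex} and \eqref{eq:path},
\begin{equation}\label{eq:lin}
|c(g,x)|\le C_0M|g|\qquad\text{whenever }|x|\le R\text{ and }|gx|\le R .
\end{equation}
Choose $\Lambda_0$ with $C_0M<\Lambda_0<\Lambda$. For $x\in U_R$ put
\[ H_0(x)=\inf\big\{\Lambda_0|g|-c(g,x)\ :\ |gx|\le R\big\}. \]

We first show that $H_0$ is finite and continuous. Fix $x_1\in U_R$ and $g_1$ with $|g_1x_1|<R$. If $x$ is near $x_1$ and $|gx|\le R$, then \eqref{eq:lin} gives
\[ c(g,x)=c(gg_1^{-1},g_1x)+c(g_1,x)\le C_0M|g|+\mathrm{const}. \]
So for $x$ near $x_1$ the infimum is attained in a fixed compact subset of $G$. It follows that $H_0$ is finite and lower semicontinuous.

Let $g$ attain the infimum at $x_1$, and write $gg_1^{-1}=k\exp\zeta$. By convexity, the elements $g'=k\exp(t\zeta)g_1$ with $0\le t<1$ satisfy $|g'x_1|<R$. Each of them therefore competes in the infimum at all points near $x_1$. They converge to $g$ as $t\to1$, so $H_0$ is upper semicontinuous.

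By \eqref{eq:lin}, $H_0$ vanishes on the ball of radius $R$. Replacing $g$ by $gh^{-1}$ in the infimum gives $H_0(hx)\le H_0(x)+c(h,x)+\Lambda_0|h|$. Applying this also to $h^{-1}$ at the point $hx$, we get
\[ |H_0(hx)-H_0(x)-c(h,x)|\le\Lambda_0|h| . \]
Hence $|X-X_{H_0}|\le\Lambda_0$ in the sense of distributions. Lemma~\ref{lem:smooth} replaces $H_0$ by a smooth function.
\end{proof}

\subsection{Completing a vector field}

\begin{definition}
A Poisson vector field $X$ is \emph{controlled} if the following holds for every $H\in C^\infty(\g)$ and every integral curve $\gamma\colon I\to\g$ of $E+X-X_H$. The function $\varrho\circ\gamma$ is bounded on $I\cap(-\infty,\tau_0]$ for each $\tau_0\in\R$, and if $I$ is unbounded below it tends to $0$ at $-\infty$.
\end{definition}

This is a condition on the motion of the leaves only.

\begin{proposition}\label{prop:complete}
Let $X$ be a controlled Poisson vector field with $X(x)=O(|x|^2)$ at the origin. There is $H\in C^\infty(\g)$, vanishing near $0$, such that $E+X-X_H$ is complete and all its trajectories converge to $0$ as $\tau\to-\infty$.
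\end{proposition}
\begin{proof}
For small $\delta$, Lemma~\ref{lem:tame} applies with $R=\delta$ and $\Lambda=\delta/4$. It gives $H_0\in C^\infty(U_\delta)$ with $|X-X_{H_0}|(x)\le|x|/2$ on $U_\delta$. Indeed, for $|x|\ge\delta/2$ this is the bound of the lemma, and for $|x|\le\delta/2$ it follows from $X=O(|x|^2)$.

Take a locally finite partition of unity $\{\chi_j\}_{j\ge0}$ on $[0,\infty)$ with compact supports, such that $\chi_0$ equals $1$ near $0$ and is supported in $[0,\delta/\kappa)$. Each $\chi_j(\varrho)$ is a smooth Casimir. By \eqref{eq:kappa} it is supported in some $U_{R_j}$, with $R_0=\delta$. For $j\ge1$, use Lemma~\ref{lem:tame} to choose $H_j$ with $X-X_{H_j}$ bounded on $U_{R_j}$. Put $H=\sum\chi_j(\varrho)H_j$. Then
\[ X'=X-X_H=\sum\chi_j(\varrho)\,(X-X_{H_j}) \]
is bounded on every set $\{\varrho\le r\}$, and $|X'(x)|\le|x|/2$ wherever $\varrho(x)$ is small.

Since $X$ is controlled, an integral curve of $E+X'$ satisfies $|\dot\gamma|\le|\gamma|+\mathrm{const}$ on each bounded time interval. So $E+X'$ is complete. For $\tau$ near $-\infty$ we have $\frac{d}{d\tau}|\gamma|\ge|\gamma|/2$, so $\gamma(\tau)\to0$.
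\end{proof}

\subsection{The conjecture of Bursztyn and Fernandes}

\begin{theorem}\label{thm:A}
Let $\g$ be reductive. Every Morita self-equivalence of $\g^*$ has a Lagrangian bisection. Hence $\Pic(\g^*)\cong\OutAut(\g^*)$.
\end{theorem}
\begin{proof}
Choose $e\in P$ with $\bs(e)=0$. The image of $\pi$ at $\bs(e)$ is $d\bs(\ker d_e\bt)$, and it is zero. So $\ker d_e\bt=\ker d_e\bs$, this space is Lagrangian, and $\pi$ vanishes at $\bt(e)$. Translation by a zero of $\pi$ is a Poisson diffeomorphism, so we may assume $\bt(e)=0$.

A Lagrangian submanifold through $e$ transverse to $\ker d_e\bs$ gives a Lagrangian section $\sigma_0$ of $\bs$ over a small ball. The map $\Phi_0=\bt\circ\sigma_0$ is a local diffeomorphism fixing $0$.

Consider the $G$-action generated by $\bs$, normalized by $\iota_{\xi_P}\omega=d\la\bs,\xi\ra$. Let $A$ be a connection form for the principal bundle $\bt$. The closed form $\omega+d\la\bs,A\ra$ is basic, so it equals $\bt^*d\beta$ for a 1-form $\beta$ on $\g$. Put $\alpha=\bt^*\beta-\la\bs,A\ra$, and define $Y$ by $\iota_Y\omega=\alpha$. Then $Y$ is invariant and
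\[ \mathcal L_Y\omega=\omega,\qquad Y\la\bs,\xi\ra=-\alpha(\xi_P)=\la\bs,\xi\ra . \]
So $Y$ is $\bs$-related to $E$. It is also $\bt$-related to a vector field $E'$ with $\mathcal L_{E'}\pi=-\pi$, and so $X=E'-E$ is Poisson. Adding an exact form to $\beta$ preserves all these properties and changes $X$ by an arbitrary Hamiltonian vector field.

The form $\sigma_0^*\alpha$ is closed. By changing $\beta$ we can therefore make it vanish near $0$. Then $Y$ is tangent to the image of $\sigma_0$ near $e$. Hence $E'=(\Phi_0)_*E$ near $0$, and $X=O(|x|^2)$.

Next we check that $X$ is controlled. Since $\g$ is contractible, $\bs$ has a global section through $e$. Let $f\colon\g\to\g$ be its composite with $\bt$, so that $f(0)=0$. For any choice of $\beta$, the invariance of $Y$ lets us lift an integral curve $\gamma$ of $E'$ to an integral curve of $Y$ on the same interval. The image of the lift under $\bs$ is $e^\tau x_0$ for some $x_0$. Hence $\gamma(\tau)\in G\cdot f(e^\tau x_0)$ and $\varrho(\gamma(\tau))\le|f(e^\tau x_0)|$, as required.

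By Proposition~\ref{prop:complete} we may change $\beta$ away from $0$ so that $E'$ is complete and all its trajectories start at $0$. Then $Y$ is complete as well. Let $\phi^\tau$ be its flow, and define
\[ \sigma(x)=\phi^\tau\big(\sigma_0(e^{-\tau}x)\big)\qquad\text{for }\tau\gg0 . \]
This does not depend on $\tau$, and it is a Lagrangian section of $\bs$. The map $\bt\circ\sigma$ intertwines the flows of $E$ and $E'$, and equals $\Phi_0$ near $0$. So it is an injective local diffeomorphism. Its image is the set of points whose $E'$-trajectory starts at $0$, which is all of $\g$.
\end{proof}

\section{The nilpotent cone}\label{sec:cone}

From now on $\g$ is semisimple. For the sake of an induction, all functions and vector fields in this section and the next may depend smoothly on a point of an auxiliary manifold $\Theta$, on which $G$ acts trivially. Derivatives include derivatives along $\Theta$, and estimates are locally uniform in $\Theta$. We leave $\Theta$ out of the notation.

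\begin{definition}
A smooth function on $\g$ is \emph{flat} if it vanishes to infinite order at $0$. A smooth function on $\g\setminus\N$ is \emph{conically flat} if, for all $C$ and $n$, each of its derivatives is $O(|x|^n)$ as $x\to0$ in the cone $\{|x|\le C\varrho(x)\}$.
\end{definition}

\subsection{Contracting along the orbits}

By \eqref{eq:kappa}, each unit vector $x$ with $\varrho(x)\le1/(4\kappa)$ satisfies $|gx|<1/2$ for some $g$. These vectors form a compact set. So there are elements $g_1,\dots,g_m\in G$ and a partition of unity $\psi_0,\dots,\psi_m$ on $\g\setminus\{0\}$, homogeneous of degree $0$, such that
\[ |x|\le4\kappa\varrho(x)\ \text{ on }\operatorname{supp}\psi_0,\qquad |g_ix|\le|x|/2\ \text{ on }\operatorname{supp}\psi_i\quad(i\ge1). \]
Let $\gamma=(i_1,\dots,i_n)$ be a word in the letters $1,\dots,m$, with $n\ge0$. We also write $\gamma$ for $g_{i_n}\cdots g_{i_1}$. Put
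\[ w_\gamma(x)=\psi_{i_1}(x)\,\psi_{i_2}(g_{i_1}x)\cdots\psi_{i_n}(g_{i_{n-1}}\cdots g_{i_1}x)\,\psi_0(\gamma x). \]
If $x\notin\N$ lies in the support of the product of the first $n$ factors, then
\begin{equation}\label{eq:length}
\varrho(x)\le|\gamma x|\le2^{-n}|x| .
\end{equation}
So $\{w_\gamma\}$ is a locally finite partition of unity on $\g\setminus\N$. On the support of $w_\gamma$ we have $|\gamma x|\le4\kappa\varrho(x)$.

Let $x$ approach $\N$ inside a bounded set, and consider the words $\gamma$ with $x\in\operatorname{supp}w_\gamma$. By \eqref{eq:length}, their lengths and the distances $|\gamma|$ are $O(\log(1/\varrho(x)))$. All points of $Gx$ have norm at least $\varrho(x)$. Consequently:
\begin{enumerate}
\item[(M)] The number of these words, the norms $\|\Ad\gamma^{\pm1}\|$, and the derivatives of $w_\gamma$ at $x$ of any fixed order are bounded by a power of $1/\varrho(x)$.
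\end{enumerate}

\subsection{Extension across the cone}

\begin{proposition}\label{prop:extend}
\begin{enumerate}[(a)]
\item A conically flat equivariant map from $\g\setminus\N$ to a finite dimensional representation of $\Ad G$ extends by zero to a smooth map on $\g$.
\item Let $X$ be a conically flat Poisson vector field on $\g\setminus\N$. There is $H\in C^\infty(\g\setminus\N)$ such that $X-X_H$ extends by zero to a smooth vector field on $\g$.
\item Let $X$ be a flat Poisson vector field on $\g$. Suppose that $X=X_H$ on $\g\setminus\N$ with $H$ conically flat. Then $H$ extends smoothly to $\g$.
\end{enumerate}
\end{proposition}
\begin{proof}
The polynomial $\varrho^{2d}$ vanishes on $\N$. So a function on $\g\setminus\N$ extends smoothly by zero provided that, locally near $\N$, each of its derivatives is $O(\varrho^n)$ for every $n$. We verify this in (a) and (b).

(a) Given $x$, choose $\gamma$ with $w_\gamma(x)\ne0$. The map $u$ equals $\gamma^{-1}u(\gamma\,\cdot)$, and $|\gamma x|\le4\kappa\varrho(x)$. Conical flatness and (M) give the estimate.

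(b) Put $H=-\sum_\gamma w_\gamma\,c(\gamma,\cdot)$. The cocycle identity gives $X_{c(\gamma,\cdot)}=\gamma^{-1}X(\gamma\,\cdot)-X$. Also $\sum X_{w_\gamma}=0$. So for any word $\gamma_0$,
\[ (X-X_H)(x)=\sum_\gamma\Big(w_\gamma(x)\,\gamma^{-1}X(\gamma x)+c(\gamma\gamma_0^{-1},\gamma_0x)\,X_{w_\gamma}(x)\Big). \]
To estimate the derivatives at a point $x$, choose $\gamma_0$ with $w_{\gamma_0}(x)\neq0$. The first terms are handled as in (a).

For the second terms, both $\gamma_0x$ and $\gamma x$ have norm at most $4\kappa\varrho(x)$. Lemma~\ref{lem:convex} gives a path $h_t$ from $1$ to $\gamma\gamma_0^{-1}$, of length $O(\log(1/\varrho(x)))$, with $|h_t\gamma_0x|\le4\kappa\varrho(x)$. Thus $\|\Ad h_t\|$ is bounded by a power of $1/\varrho(x)$, and the points $h_t\gamma_0x$ stay in a fixed cone on which $X$ is flat. Differentiate \eqref{eq:path} in $x$, keeping this path fixed. We find that every derivative of $c(\gamma\gamma_0^{-1},\gamma_0\,\cdot)$ at $x$ is $O(\varrho(x)^n)$ for all $n$. Together with (M), this gives the estimate.

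(c) Define
\[ Tu(x)=\sum_{i\ge1}\psi_i(x)\,u(g_ix),\qquad b=\psi_0H-\sum_{i\ge1}\psi_i\,c(g_i,\cdot). \]
The functions $c(g_i,\cdot)$ are flat by \eqref{eq:path}, and $\psi_0$ is supported in a cone on which $H$ is flat. So $b$ extends to a smooth flat function on $\g$. Since $H(x)=H(g_ix)-c(g_i,x)$, we have $H=b+TH$ on $\g\setminus\N$. By \eqref{eq:length}, $T^nH(x)=0$ for large $n$ whenever $x\notin\N$. Hence $H=\sum_{n\ge0}T^nb$ on $\g\setminus\N$.

We show that this series converges in $C^\infty(\g)$. The function $T^nb$ is a sum of $m^n$ terms. Each term is a product of $n$ factors $\psi_i$, composed with linear maps, and of $b(\gamma x)$, where $|\gamma x|\le2^{-n}|x|$ on the support of the term. These linear maps and their inverses have norm at most $a^n$ for a fixed $a$. So on a bounded set the derivatives of $T^nb$ of order $k$ are at most
\[ C_{k,N}\,a_k^{\,n}\,|x|^{-k}\,(2^{-n}|x|)^N \]
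for every $N$, where $a_k$ does not depend on $N$. For large $N$ these bounds are summable in $n$.
\end{proof}

\section{The first Poisson cohomology}\label{sec:H1}

\subsection{The invariants of a Poisson vector field}

Let $\g^{\rs}$ be the open dense set of regular semisimple elements. Recall that $Z$ is the centre of $G$ and $V=\Hom(Z,\R)$.

\begin{definition}
A pair of smooth maps $v\colon\g\to\g$, $\varphi\colon\g\to V$ is \emph{admissible} if $v$ is equivariant, $\varphi$ is invariant, and
\begin{equation}\label{eq:adm}
\la v(x),\xi\ra=\varphi(x)(\exp\xi)\qquad\text{for all }x\in\g^{\rs}\text{ and }\xi\in\g_x\text{ with }\exp\xi\in Z .
\end{equation}
The space of admissible pairs is denoted by $\fd(\g)$.
\end{definition}

An equivariant map satisfies $v(x)\in\g_x$. By continuity it maps each Cartan subalgebra to itself.

Let $X$ be a Poisson vector field. For $x\in\g^{\rs}$, let $v_X(x)$ be the first component of $X(x)$ in the decomposition $\g=\g_x\oplus[\g,x]$. For every $x$, put $\varphi_X(x)(z)=c_X(z,x)$. We call $(v_X,\varphi_X)$ the \emph{invariants} of $X$.

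The function $c_X(\cdot,x)$ is a character of the stabilizer $G_x$, and $c_X(ghg^{-1},gx)=c_X(h,x)$ for $h\in G_x$. The invariants record this character on $\g_x$ and on $Z$. Hence $v_X$ is equivariant, $\varphi_X$ is invariant, and \eqref{eq:adm} holds. The invariants of a Hamiltonian vector field vanish. So far $v_X$ is defined only on $\g^{\rs}$.

\begin{lemma}\label{lem:flat}
Every admissible pair is flat. Every Poisson vector field on $\g$ differs from a flat one by a Hamiltonian vector field.
\end{lemma}
\begin{proof}
The second statement follows from Whitehead's lemma, applied to each homogeneous part of the Taylor series, and from Borel's lemma.

For the first, let $\ft$ be a maximal abelian subalgebra of $\fk$. Its centralizer $\h$ is a Cartan subalgebra, and no root vanishes on $\ft$. The lattice $\Gamma=\{\xi\in\ft:\exp\xi\in Z\}$ spans $\ft$, and $\exp\Gamma=Z$.

Let $v_k$ and $\varphi_k$ be the homogeneous Taylor coefficients of degree $k$. Their restrictions to $\h_\C$ are equivariant and invariant, respectively, under the Weyl group $W$ of $(\g_\C,\h_\C)$. For $x\in\h_\C$, $\xi\in\Gamma$ and $w\in W$, condition \eqref{eq:adm} gives
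\[ \la v_k(x),w\xi\ra=\la v_k(w^{-1}x),\xi\ra=\varphi_k(x)(\exp\xi). \]
Since $\sum_ww\xi=0$, averaging over $W$ shows that $\varphi_k$ vanishes on $\h_\C$. Then $v_k(x)$ is orthogonal to $W\ft$. This set spans $\h_\C$, because no root vanishes on $\ft$. So $v_k$ vanishes on $\h_\C$ as well. The conjugates of $\h_\C$ are dense in $\g_\C$, so $v_k=0$ and $\varphi_k=0$.
\end{proof}

\subsection{Descent to centralizers}

We recall Harish-Chandra's description of the neighbourhood of a semisimple orbit; see~\cite[Part I]{Var} and~\cite{Bou}. Let $x_0$ lie in a $\theta$-stable Cartan subalgebra, and let $L=G_{x_0}$. Its Lie algebra $\fl=\fz\oplus\fl'$ is reductive and $\theta$-stable, with centre $\fz$ and derived algebra $\fl'$. Let $U\subset\fl$ be the set of $x_0+y$ such that all eigenvalues of $\ad_\g y$ have modulus less than $\epsilon$. For small $\epsilon$, the map $G\times_LU\to\g$ is an open embedding.

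Call a Casimir \emph{subordinate} to $U$ if it is supported in $GU$ and its restriction to $U$ is supported in a smaller set of the same form. Such a restriction extends by zero to $\fl$. Every subordinate Casimir is supported where another one equals $1$. The set $\g\setminus\N$ has a locally finite partition of unity by Casimirs, each subordinate to such a set $U$ with $x_0\neq0$.

\begin{theorem}\label{thm:B}
Let $\g$ be semisimple. The following statements hold, also with parameters.
\begin{enumerate}[(A)]
\item For every Poisson vector field $X$, the map $v_X$ extends smoothly to $\g$.
\item A Poisson vector field with zero invariants is Hamiltonian.
\item Every admissible pair is the pair of invariants of a Poisson vector field.
\end{enumerate}
Hence $X\mapsto(v_X,\varphi_X)$ induces an isomorphism $H^1_\pi(\g^*)\cong\fd(\g)$.
\end{theorem}

We argue by induction on $\dim\g$, the case $\g=0$ being trivial. The next lemma is the first half of the inductive step.

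\begin{lemma}\label{lem:descent}
Assume Theorem~\ref{thm:B} in all dimensions less than $\dim\g$. Then (A), (B) and (C) hold on $\g\setminus\N$.
\end{lemma}
\begin{proof}
All the objects involved can be multiplied by Casimirs. So we may assume that the given vector field or pair has been multiplied by a Casimir subordinate to $U$, with $x_0\ne0$. It suffices to solve each problem on $GU$. The solution can then be multiplied by a subordinate Casimir equal to $1$ on the given support, and extended by zero.

Let $L'$ be the simply connected group of $\fl'$, and let $Z'$ be its centre. We apply the inductive hypothesis to the action of $L'$ on $\fl=\fl'\times\fz$, treating $\fz$ as an additional parameter. A connected linear semisimple group has finite centre. So the elements of $Z'$ that map into $Z$ form a subgroup $Z''$ of finite index, and $\Hom(Z',\R)=\Hom(Z'',\R)$.

Put $A=Z\exp\fz$. This group acts trivially on $\fl$. The subgroup $L^+=ZL^0$ has finite index in $L$, and it is a quotient of $A\times L'$. The map $G\times_{L^+}U\to GU$ is a finite covering, and cocycles and their primitives can be averaged over its fibres.

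A cocycle is the same thing as an equivariant principal $\R$-bundle with a chosen section. It is a coboundary exactly when the bundle has an invariant section. So restriction identifies the classes of $G$-cocycles on $G\times_{L^+}U$ with the classes of $L^+$-cocycles on $U$. It therefore suffices to work with $L^+$ acting on $U$.

(A) For regular $x\in U$ we have $\g_x=\fz\oplus\fl'_x$. The $\fz$-component of $v_X$ is the $\fz$-component of $X$, which is smooth. The other component is the first invariant of the restriction of $c_X$ to $L'$, and it extends smoothly by induction. By equivariance, $v_X$ extends smoothly to $GU$.

(B) The cocycle vanishes on $A$, by density of the regular points. Its restriction to $L'$ has zero invariants, so it is the coboundary of some $H$ by induction. The coboundary of $H$ also vanishes on $A$. So it equals the given cocycle on $L^+$.

(C) Let $(v,\varphi)$ be admissible. For $x\in U$ we have $v(x)\in\fl$. Define a cocycle of $A$ by
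\[ c_A(z\exp\zeta,x)=\varphi(x)(z)+\la v(x),\zeta\ra\qquad(z\in Z,\ \zeta\in\fz). \]
It is well defined by \eqref{eq:adm}, and it is $L'$-invariant in $x$.

Let $v'$ be the $\fl'$-component of $v$, and let $\varphi'(x)\in\Hom(Z',\R)$ agree with $\varphi(x)$ on $Z''$. The pair $(v',\varphi')$ is admissible for $\fl'$. Indeed, if $\xi\in\fl'_x$ and $\exp\xi\in Z'$, then $\exp(n\xi)\in Z''$ for some $n>0$, and \eqref{eq:adm} applies to $n\xi$. By induction there is a cocycle $c'$ of $L'$ with invariants $(v',\varphi')$.

The sum $c_A+c'$ is a cocycle of $A\times L'$. The kernel of $A\times L'\to L^+$ is contained in $A\times Z'$ and acts trivially, so the cocycle restricts to a character of this kernel at each point. The character vanishes on the subgroup of finite index where the second component lies in $Z''$, so it is zero. Hence $c_A+c'$ descends to $L^+$, and its invariants are $(v,\varphi)$. Averaging over the covering does not change them, because $(v,\varphi)$ is equivariant under all of $L$.
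\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Assume the theorem in lower dimensions. By Lemma~\ref{lem:flat}, the given vector field or pair may be assumed flat. After splitting it with a function of $\varrho$ and applying Lemma~\ref{lem:descent}, we may also assume that it is supported in $\{\varrho\le1\}$.

Choose $\chi\in C_c^\infty((1/2,2))$ with $\sum_{j\in\Z}\chi(2^jr)=1$ for $r>0$. For a flat function $u$ supported in $\{\varrho\le1\}$, put
\[ u_j(x)=\chi(\varrho(x))\,u(2^{-j}x),\qquad j\ge0 . \]
Then $u(x)=\sum_ju_j(2^jx)$ on $\g\setminus\N$. The sequence $(u_j)$ is \emph{rapid}: for every $n$, the sequence $2^{nj}u_j$ tends to zero in $C^\infty(\g)$. Conversely, if $(u_j)$ is a rapid sequence of functions supported in $\{1/4\le\varrho\le4\}$, then $\sum_ju_j(2^jx)$ is conically flat. These operations preserve Poisson vector fields and admissible pairs. They commute with $H\mapsto X_H$ and with taking invariants.

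(A) Consider the Fr\'echet space of Poisson vector fields supported in $\{1/4\le\varrho\le4\}$. By Lemma~\ref{lem:descent}, $X\mapsto v_X$ maps it into $C^\infty(\g,\g)$. This map is continuous by the closed graph theorem, so it preserves rapid sequences. Hence, for our flat $X$, the map $v_X$ is conically flat on $\g\setminus\N$. Apply Proposition~\ref{prop:extend}(a).

(B) Let $\mathcal W$ be the Fr\'echet space of Poisson vector fields with zero invariants and support in $\{1/2\le\varrho\le2\}$. By Lemma~\ref{lem:descent}, the map
\[ \{H\in C^\infty(\g):X_H\in\mathcal W\}\to\mathcal W,\qquad H\mapsto X_H \]
is surjective. By Lemma~\ref{lem:rapid}, the rapid sequence $(X_j)$ lifts to a rapid sequence $(H_j)$. Multiplying by a fixed function of $\varrho$, we may assume that each $H_j$ is supported in $\{1/4\le\varrho\le4\}$. Then $H=\sum H_j(2^jx)$ is conically flat, and $X=X_H$ on $\g\setminus\N$. By Proposition~\ref{prop:extend}(c), $H$ extends smoothly, and $X=X_H$ everywhere by density.

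(C) Let $\mathcal W$ now be the Fr\'echet space of admissible pairs supported in $\{1/2\le\varrho\le2\}$. Consider the Poisson vector fields that are supported in $\{1/4\le\varrho\le4\}$ and have invariants in $\mathcal W$. They form a Fr\'echet space, which maps continuously onto $\mathcal W$ by Lemma~\ref{lem:descent}. By Lemma~\ref{lem:rapid}, the sequence $(v_j,\varphi_j)$ lifts to a rapid sequence $(X_j)$. So $X=\sum X_j(2^jx)$ is a conically flat Poisson vector field on $\g\setminus\N$ with invariants $(v,\varphi)$. By Proposition~\ref{prop:extend}(b), after subtracting a Hamiltonian vector field it extends smoothly to $\g$. By density, the extension is Poisson and has invariants $(v,\varphi)$. \qed

\section{The Picard group}\label{sec:pic}

\subsection{The group $\D(\g)$}

\begin{definition}
The group $\D(\g)$ consists of the diffeomorphisms of $\g\times V$ of the form
\[ \widetilde F(x,\eta)=(F(x),\eta+\varphi(x)),\qquad(F-\id,\varphi)\in\fd(\g). \]
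\end{definition}

An equivariant diffeomorphism $F$ preserves stabilizers, so it preserves $\g^{\rs}$ and each Cartan subalgebra $\h$. Condition \eqref{eq:adm} then says that $\widetilde F$ preserves the linear functions
\begin{equation}\label{eq:periods}
(x,\eta)\mapsto\la x,\xi\ra-\eta(\exp\xi)\quad\text{on }\h\times V,\qquad\xi\in\h,\ \exp\xi\in Z .
\end{equation}
This shows that $\D(\g)$ is a group. By Lemma~\ref{lem:flat}, its elements fix the origin and are tangent to the identity there. The group $\Aut(\g)$ acts on $\g\times V$, and hence on $\D(\g)$ by conjugation. This action factors through the finite group $\OutAut(\g)=\Aut(\g)/\Ad G$.

We regard the invariants of a Poisson vector field $X$ as a vector field $\widetilde X=(v_X,\varphi_X)$ on $\g\times V$. On $\g^{\rs}$ the difference $X-v_X$ is tangent to the orbits. So
\begin{equation}\label{eq:cas}
Xf=v_Xf\qquad\text{for every Casimir }f .
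\end{equation}

\begin{lemma}\label{lem:bracket}
The map $X\mapsto\widetilde X$ preserves Lie brackets.
\end{lemma}
\begin{proof}
Poisson vector fields preserve Casimirs. So \eqref{eq:cas} shows that $v_{[X,Y]}$ and $[v_X,v_Y]$ agree on $p_1,\dots,p_r$. Both are tangent to the Cartan subalgebras, on whose regular parts the $p_i$ are local coordinates. Hence they are equal.

For the second component we work on $T^*G=G\times\g$, with source map $\bs(g,x)=x$. Up to sign, the Hamiltonian flow of $\la\bs,\xi\ra$ is $(g,x)\mapsto(g\exp(-t\xi),\exp(t\xi)x)$. The derivative of $c_X$ along this flow is $-\la X(x),\xi\ra$. So, for a suitable sign of the bracket,
\[ \{c_X,\bs^*f\}=\bs^*(Xf)\qquad\text{for all }f\in C^\infty(\g). \]
By the Jacobi identity, $\{c_X,c_Y\}-c_{[X,Y]}$ commutes with every $\bs^*f$, so it is constant on the target fibres. It vanishes on the unit section, which is a Lagrangian submanifold on which all cocycles vanish. Hence $\{c_X,c_Y\}=c_{[X,Y]}$.

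Translation by $z\in Z$ is a symplectomorphism, and it pulls $c_X$ back to $c_X+\bs^*\varphi_X(z)$. Applying it to the last identity, and using that $\varphi_X(z)$ and $\varphi_Y(z)$ are Casimirs, we get
\[ \varphi_{[X,Y]}=X\varphi_Y-Y\varphi_X=v_X\varphi_Y-v_Y\varphi_X .\qedhere \]
\end{proof}

\subsection{Integration}

The origin is the only zero of $\pi$. So every Poisson diffeomorphism fixes it, and has linear part in $\Aut(\g)$. Thus $\Aut(\g^*)=\Aut_1\rtimes\Aut(\g)$, where $\Aut_1$ consists of the elements tangent to the identity.

For $\Phi\in\Aut_1$, put $\Phi_t(x)=t^{-1}\Phi(tx)$. This is a smooth path in $\Aut_1$ with $\Phi_0=\id$ and $\Phi_1=\Phi$. It is generated by the Poisson vector fields
\begin{equation}\label{eq:gen}
X_t(x)=t^{-2}X(tx),\qquad X=\Phi_*E-E .
\end{equation}
By Theorem~\ref{thm:B}(A) with parameters, $\widetilde X_t$ is smooth in $t$.

\begin{lemma}\label{lem:flow}
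The flow $\widetilde F_t$ of $\widetilde X_t$ exists for $0\le t\le1$ and lies in $\D(\g)$.
\end{lemma}
\begin{proof}
Let $\gamma$ be an integral curve of $v_{X_t}$. The Casimirs $p_i\circ\Phi_t^{-1}$ are annihilated by $\partial_t+X_t$. By \eqref{eq:cas} they are constant along $\gamma$, and so is $\varrho\circ\Phi_t^{-1}$. By \eqref{eq:kappa} there is then a ball $B$ with $\Phi_t^{-1}(\gamma(t))\in GB$ for all $t$. Since $\Phi_t$ maps orbits to orbits, $\gamma(t)\in G\Phi_t(B)$. So $\varrho\circ\gamma$ is bounded.

If $\gamma$ starts in a Cartan subalgebra, it stays there. It is then bounded, and so it exists on $[0,1]$. For any initial time, the set of initial points for which the solution exists on $[0,1]$ is therefore open, invariant, and contains all semisimple elements. Every orbit closure contains a semisimple element, so this set is $\g$.

The $V$-component is obtained by integrating $\varphi_{X_t}$. The resulting flow is equivariant and commutes with translations in $V$. It preserves the functions \eqref{eq:periods}, by \eqref{eq:adm}.
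\end{proof}

\begin{proposition}\label{prop:iso}
The map $\Phi\mapsto\widetilde F_1$ is a surjective homomorphism $\Aut_1\to\D(\g)$ with kernel $\Aut_1\cap\InnAut(\g^*)$.
\end{proposition}
\begin{proof}
\emph{It is a homomorphism.} For a Poisson vector field $Y$, the family $Y^t=(\Phi_t)_*Y$ satisfies $\partial_tY^t+[X_t,Y^t]=0$. By Lemma~\ref{lem:bracket} the invariants satisfy the same equation, so $\widetilde{Y^t}=(\widetilde F_t)_*\widetilde Y$. Now let $\Psi\in\Aut_1$, with $\Psi_t$ generated by $Y_t$. The path $(\Phi\Psi)_t=\Phi_t\Psi_t$ is generated by $X_t+(\Phi_t)_*Y_t$. The invariants of this vector field are $\widetilde X_t+(\widetilde F_t)_*\widetilde Y_t$, which generates the composite of the two flows.

\emph{The kernel.} Taking invariants commutes with rescaling, so \eqref{eq:gen} gives
\begin{equation}\label{eq:gen2}
\widetilde X_t(y)=t^{-2}\widetilde X(ty),\qquad y\in\g\times V .
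\end{equation}
By uniqueness of flows, $\widetilde F_t(y)=t^{-1}\widetilde F_1(ty)$. If $\widetilde F_1=\id$, it follows that $\widetilde X_t=0$ for all $t$. By Theorem~\ref{thm:B}(B) with parameters, $\Phi_t$ is a Hamiltonian isotopy, so $\Phi$ is inner.

Conversely, suppose that $\Phi(x)=b(x)x$ for a Lagrangian bisection $b$. Then $\Phi_t$ is induced by the smooth path of Lagrangian bisections $x\mapsto b(tx)$. So each $X_t$ is Hamiltonian, and $\widetilde F_1=\id$.

\emph{It is surjective.} Let $\widetilde F\in\D(\g)$, and put $w=\widetilde F_*E-E$, a vector field on $\g\times V$. It is equivariant and invariant under translations in $V$. It annihilates the functions \eqref{eq:periods}, because they are linear and preserved by $\widetilde F$. So $w\in\fd(\g)$. By Theorem~\ref{thm:B}(C) and Lemma~\ref{lem:flat}, there is a flat Poisson vector field $X$ with $\widetilde X=w$.

We claim that $X$ is controlled. Let $f_i=p_i\circ F^{-1}$, which is a Casimir. By \eqref{eq:cas}, for every $H$,
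\[ (E+X-X_H)f_i=(F_*E)f_i=d_if_i . \]
So along any integral curve $\gamma$ of this vector field, $\varrho(F^{-1}\gamma(\tau))$ is a constant multiple of $e^\tau$. By \eqref{eq:kappa} and equivariance, $F$ maps $\{\varrho<r\}$ into the set where $\varrho\le\max_{|y|\le\kappa r}|F(y)|$. Since $F(0)=0$, the claim follows.

By Proposition~\ref{prop:complete}, we may change $X$ by a Hamiltonian vector field vanishing near $0$, so that $E+X$ is complete and all its trajectories start at $0$. By Sternberg's linearization theorem~\cite{St}, in the form given in~\cite{BLM}, there is an open embedding $\Phi\colon\g\to\g$, tangent to the identity at $0$, with $\Phi_*E=E+X$. Its image is the set of points whose trajectory starts at $0$, so $\Phi$ is a diffeomorphism. The bivector $\Phi^*\pi$ satisfies $\mathcal L_E\Phi^*\pi=-\Phi^*\pi$, so it is linear. It has the same linear part as $\pi$. Hence $\Phi\in\Aut_1$.

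Finally, the path $t^{-1}\widetilde F(ty)$ is generated by $t^{-2}w(ty)$. By \eqref{eq:gen2} it is the flow associated with $\Phi$. So $\Phi$ maps to $\widetilde F$.
\end{proof}

\begin{theorem}\label{thm:C}
For every real semisimple Lie algebra $\g$,
\[ \Pic(\g^*)\cong\OutAut(\g^*)\cong\D(\g)\rtimes\OutAut(\g). \]
\end{theorem}
\begin{proof}
The first isomorphism is Theorem~\ref{thm:A}. An inner automorphism $x\mapsto b(x)x$ has linear part $\Ad b(0)$, and every element of $\Ad G$ is inner. So
\[ \InnAut(\g^*)=\big(\Aut_1\cap\InnAut(\g^*)\big)\rtimes\Ad G . \]
The homomorphism of Proposition~\ref{prop:iso} involves no choices, so it is $\Aut(\g)$-equivariant. The second isomorphism follows.
\end{proof}

\begin{remark}
The path $t^{-1}\widetilde F(ty)$ contracts $\D(\g)$ to the identity. Thus $\OutAut(\g)$ is the group of smooth path components of $\Pic(\g^*)$.
\end{remark}

\section{Applications and examples}\label{sec:examples}

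\subsection{Algebras without Hermitian factors}

A $\theta$-stable Cartan subalgebra splits orthogonally as $\h=\ft\oplus\fa$, with $\ft=\h\cap\fk$ and $\fa=\h\cap\fp$. The elements $\xi\in\h$ with $\exp\xi\in Z$ span $\ft$. So when $\varphi=0$, condition \eqref{eq:adm} says that $v$ maps $\h$ into $\fa$. This gives the following description.

\begin{corollary}
Suppose that $\g$ has no simple factor of Hermitian type. Then $H^1_\pi(\g^*)$ is the space of smooth equivariant maps $v\colon\g\to\g$ such that $\ad v(x)$ has real spectrum for all $x$. The group $\D(\g)$ consists of the equivariant diffeomorphisms $F$ such that $\ad(F(x)-x)$ has real spectrum for all $x$.
\end{corollary}

This covers all complex semisimple Lie algebras, as well as $\mathfrak{sl}_n(\R)$ for $n\ge3$. A symmetry of the stack that lies in $\D(\g)$ must fix the imaginary parts of the eigenvalues, and it may move the real parts.

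\begin{corollary}
The Picard group of $\g^*$ is finite if and only if $\g$ is compact. Otherwise $H^1_\pi(\g^*)$ is infinite dimensional.
\end{corollary}
\begin{proof}
If $\g$ is compact, then $V=0$ and $\fa=0$, so $\D(\g)$ is trivial. Otherwise some $\h$ has $\fa\ne0$. Take a map $\h\to\fa$ that has compact support in $\h\cap\g^{\rs}$ and is equivariant under the real Weyl group. It extends to an equivariant vector field $v$ on $\g$, which vanishes off the conjugates of $\h\cap\g^{\rs}$. The pair $(v,0)$ is admissible, and its flow lies in $\D(\g)$.
\end{proof}

\subsection{Examples}

\begin{example}[The Lorentz algebra]
Let $\g=\mathfrak{sl}_2(\C)$, regarded as a real Lie algebra. An element of $\D(\g)$ is determined by its restriction to the Cartan subalgebra of matrices $\operatorname{diag}(\lambda,-\lambda)$. The restriction is an odd diffeomorphism $f$ of $\C$ that preserves $\operatorname{Im}\lambda$ and is infinitely tangent to the identity at $0$.

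Conversely, for any such $f$ the function $f(\lambda)/\lambda-1$ is even and flat, so it is a smooth function of $\det x$. Hence $F(x)=(f(\lambda)/\lambda)\,x$ belongs to $\D(\g)$. So $\Pic(\g^*)$ is the semidirect product of this group of plane diffeomorphisms with $\Z/2$, which acts by complex conjugation.
\end{example}

\begin{example}[The algebra $\mathfrak{sl}_2(\R)$]
Here $Z\cong\Z$ and $V\cong\R$. The complement of $\N$ has two elliptic components and one hyperbolic component. In each of them the orbits are parametrized by $\varrho\in(0,\infty)$.

Let $D$ be the group of diffeomorphisms of $[0,\infty)$ that are infinitely tangent to the identity at $0$. Let $C_{\mathrm{flat}}$ be the space of smooth functions on $[0,\infty)$ that are flat at $0$. The map $F$ is given by an arbitrary element of $D$ on each component. On the elliptic components, \eqref{eq:adm} determines $\varphi$ from $F$. On the hyperbolic component that condition is empty, and $\varphi$ is an arbitrary element of $C_{\mathrm{flat}}$. Hence
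\[ \Pic(\mathfrak{sl}_2(\R)^*)\cong\big(D\times D\times(C_{\mathrm{flat}}\rtimes D)\big)\rtimes\Z/2 . \]
The last factor exchanges the elliptic components and changes the sign of $\varphi$.
\end{example}

\begin{example}[Gauge-theoretic phase spaces]
Let $Q$ be a principal $G$-bundle with 1-connected total space. The quotient map and the momentum map make $T^*Q$ a Morita equivalence between $T^*Q/G$ and $\g^*$. The Picard group is a Morita invariant, so $\Pic(T^*Q/G)\cong\D(\g)\rtimes\OutAut(\g)$, whatever the base of the bundle.
\end{example}

\appendix
\section{Two analytic lemmas}

\begin{lemma}\label{lem:smooth}
Let $X$ be a smooth vector field on $U_R$. Let $H_0$ be a continuous function on $U_R$ that vanishes on $\{|x|<R\}$ and satisfies $|X-X_{H_0}|\le\Lambda_0$ in the sense of distributions. For every $\Lambda>\Lambda_0$ there is a smooth function $H$, vanishing on $\{|x|\le R/2\}$, with $|X-X_H|\le\Lambda$.
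\end{lemma}
\begin{proof}
Let $\rho_\epsilon$ be a standard mollifier, and let $Y$ be a linear vector field. Then
\[ Y(H_0*\rho_\epsilon)(x)-\big((YH_0)*\rho_\epsilon\big)(x)=\int\big(H_0(x-y)-H_0(x)\big)\operatorname{div}(\rho_\epsilon Y)(y)\,dy . \]
The $L^1$ norm of $\operatorname{div}(\rho_\epsilon Y)$ does not depend on $\epsilon$, so the right side tends to zero locally uniformly. The components of $X_H$ are derivatives of $H$ along linear vector fields. So on any compact set, $|X-X_{H_0*\rho_\epsilon}|\le(\Lambda_0+\Lambda)/2$ for small $\epsilon$.

Take a locally finite partition of unity $\{\chi_i\}$ on $U_R$ with compact supports. Put $H_i=H_0*\rho_{\epsilon_i}$ and $H=\sum\chi_iH_i$. Then
\[ X-X_H=\sum\chi_i\,(X-X_{H_i})-\sum(H_i-H_0)\,X_{\chi_i}. \]
If the $\epsilon_i$ are small enough, the second sum is at most $(\Lambda-\Lambda_0)/2$ and $H$ vanishes on $\{|x|\le R/2\}$.
\end{proof}

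\begin{lemma}\label{lem:rapid}
Let $\mathcal V\to\mathcal W$ be a continuous linear surjection of Fr\'echet spaces. Every rapid sequence in $\mathcal W$ lifts to a rapid sequence in $\mathcal V$.
\end{lemma}
\begin{proof}
Fix increasing sequences of seminorms on both spaces, and let $(w_j)$ be rapid. By the open mapping theorem, for each $k$ there is $j_k$ such that every $w_j$ with $j\ge j_k$ has a lift with $k$-th seminorm at most $2^{-kj}$. We may assume that $j_k$ is strictly increasing. Use such a lift for $j_k\le j<j_{k+1}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bou} A. Bouaziz, \emph{Int\'egrales orbitales sur les alg\`ebres de Lie r\'eductives}, Invent. Math. 115 (1994).
\bibitem{BF} H. Bursztyn and R. L. Fernandes, \emph{Picard groups of Poisson manifolds}, J. Differential Geom. 109 (2018); arXiv:1509.03780.
\bibitem{BLM} H. Bursztyn, H. Lima and E. Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. 754 (2019).
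\bibitem{BW} H. Bursztyn and A. Weinstein, \emph{Picard groups in Poisson geometry}, Mosc. Math. J. 4 (2004).
\bibitem{CDW} A. Coste, P. Dazord and A. Weinstein, \emph{Groupo\"ides symplectiques}, Publ. D\'ep. Math. Univ. Lyon, 1987.
\bibitem{GW} V. L. Ginzburg and A. Weinstein, \emph{Lie--Poisson structure on some Poisson Lie groups}, J. Amer. Math. Soc. 5 (1992).
\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, in Algebraic Geometry, Lecture Notes in Math. 732, Springer, 1979.
\bibitem{Knapp} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.
\bibitem{Liv} A. N. Liv\v{s}ic, \emph{Cohomology of dynamical systems}, Math. USSR Izv. 6 (1972).
\bibitem{MZ1} I. M\u{a}rcu\c{t} and F. Zeiser, \emph{The Poisson cohomology of $\mathfrak{sl}_2^*(\R)$}, J. Symplectic Geom. 21 (2023).
\bibitem{MZ2} I. M\u{a}rcu\c{t} and F. Zeiser, \emph{The Poisson linearization problem for $\mathfrak{sl}_2(\C)$. Part I: Poisson cohomology}, arXiv preprint, 2022.
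\bibitem{McS} E. J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934).
\bibitem{RS} O. Radko and D. Shlyakhtenko, \emph{Picard groups of topologically stable Poisson structures}, Pacific J. Math. 224 (2006).
\bibitem{RiS} R. W. Richardson and P. J. Slodowy, \emph{Minimum vectors for real reductive algebraic groups}, J. London Math. Soc. (2) 42 (1990).
\bibitem{St} S. Sternberg, \emph{Local contractions and a theorem of Poincar\'e}, Amer. J. Math. 79 (1957).
\bibitem{Var} V. S. Varadarajan, \emph{Harmonic Analysis on Real Reductive Groups}, Lecture Notes in Math. 576, Springer, 1977.
\bibitem{Vil} J. Villatoro, \emph{Stacks in Poisson Geometry}, Ph.D. thesis, 2018; arXiv:1806.01939.
\bibitem{Xu} P. Xu, \emph{Morita equivalence of Poisson manifolds}, Comm. Math. Phys. 142 (1991).
\end{thebibliography}

\end{document}
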